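\documentclass[11pt,onecolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HS}{\mathrm{HS}}
\begin{document}
\title{Exact spectral function of lattice Fermi polarons at finite temperature:\\
Singularities that survive thermal broadening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the particle-hole hierarchy for the spectral function of Fermi polarons to all orders, for an impurity and a Fermi sea with equal hopping on a one-dimensional lattice. The result is an integral of Fredholm determinants, valid at any filling, temperature and on-site interaction $U\neq0$, with no artificial broadening. From it we prove that temperature does not smooth the spectrum. At every $T>0$, the spectral function at momenta $0$ and $\pi$ has two inverse-square-root divergences, at the bare impurity energy and at that energy plus $U$. We find their amplitudes in closed form and show that the spectral function is continuous in frequency everywhere else. In the momentum-averaged radio-frequency spectrum the divergences become logarithmic, with coefficients that do not depend on $U$.
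\end{abstract}
\maketitle

An impurity in an ideal Fermi gas dresses itself with particle-hole pairs and forms a Fermi polaron \cite{Reviews}. Cold-atom experiments probe it by radio-frequency (rf) spectroscopy and Ramsey interferometry \cite{Experiments}, always at nonzero temperature. The standard theory keeps a few pairs in the Chevy ansatz \cite{Chevy}. Hu, Wang and Liu extended it to a formally exact hierarchy for the finite-temperature spectral function \cite{HWL,HWLlong}. They solved the hierarchy numerically with up to two pairs, for equal hopping on a one-dimensional lattice, by extrapolating from a broadening $\eta$ comparable to the hopping.

What the full hierarchy gives at $\eta=0$ has remained open, although this lattice model is integrable \cite{Bethe,Edwards}. Its exact spectra have been computed on finite chains at zero temperature, where they show anomalous singularities at the zone boundary \cite{HWLzero}. Fredholm determinants at finite temperature are known for the continuum gas \cite{GPZ,GPS} and for the lattice at infinite $U$ \cite{IPA}, and an integral formula is known for the many-particle Hubbard propagator \cite{IFS}. Thermal asymptotics have been derived for equal-time correlations \cite{GPS} and at infinite repulsion \cite{GIK,GHPZ}, a limit in which algebraic decay has also been seen numerically \cite{Hot}. At finite coupling, the usual expectation is that temperature damps the impurity Green function exponentially and rounds all singularities. This is what is found for a static impurity \cite{Reviews} and in a recent linked-cluster theory of a mobile one \cite{Gotta}.

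In this Letter, we solve the lattice problem of Ref.~\cite{HWL} in the thermodynamic limit and show that this expectation fails. We first sum the hierarchy in closed form, which gives the lattice counterpart of the formula of Ref.~\cite{GPZ}. We then determine the long-time behavior at every momentum, for all $T>0$ and $U\neq0$, with a controlled remainder. This locates every divergence of the spectral function and fixes its amplitude. Complete derivations are given in two appendices.

\textit{Particle-hole hierarchy at finite $T$}. We consider one impurity ($d$) and a Fermi sea ($c$) on an infinite chain,
\begin{equation}
\mathcal H=\sum_k\varepsilon_k\,(c_k^\dagger c_k+d_k^\dagger d_k)+U\sum_x n_x\,d_x^\dagger d_x ,
\end{equation}
with $n_x=c_x^\dagger c_x$ and $\varepsilon_k=-2\cos k$. The hopping, $\hbar$ and $k_B$ are set to one, and $t$ denotes time. The sea has Hamiltonian $\mathcal H_0$, occupation $f_k=1/(e^{(\varepsilon_k-\mu)/T}+1)$ and filling $\nu=\int_kf_k$, where $\int_k\equiv\int_{-\pi}^{\pi}dk/2\pi$. The spectral function $A(p,\omega)$ is defined by
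\begin{equation}
G(x,t)=\big\langle e^{i\mathcal H_0t}d_xe^{-i\mathcal Ht}d_0^\dagger\big\rangle,\qquad
S(p,t)=\sum_xe^{-ipx}G(x,t)=\int d\omega\,A(p,\omega)e^{-i\omega t}.
\end{equation}

This is the quantity that the hierarchy approximates. To see this, represent the thermal sea as the vacuum of particles and holes, $c_k=\sqrt{1-f_k}\,\mathsf a_k+\sqrt{f_k}\,\mathsf b_k^\dagger$ \cite{ArakiWyss}. In the impurity frame, $S(p,t)=\langle0|e^{-i\mathcal Lt}|0\rangle$ with
\[
\mathcal L=\sum_k\varepsilon_k(\mathsf a_k^\dagger\mathsf a_k-\mathsf b_k^\dagger\mathsf b_k)+\varepsilon_{p-\hat P}+Un_0 ,
\]
where $\hat P$ is the momentum of the excitations. The $n$-pair components of the eigenvalue equation for $\mathcal L$ are Eq.~(2) of Ref.~\cite{HWL}, once a factor $\sqrt{1-f}$ per particle and $\sqrt f$ per hole is split off. The first two terms of $\mathcal L$ conserve $n$ and the last is bounded. Hence the truncations converge to $\mathcal L$ on a core, and their Green functions converge to the exact one at each $\eta>0$.

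\textit{Closed-form solution}. We use one-particle operators on $\ell^2(\mathbb Z)$, with site vectors $\delta_x$. Let $h$, $s$ and $f$ multiply by $\varepsilon_k$, $\sin k$ and $f_k$ in momentum space, and let $E=e^{-iht}$. Let $P_y$ project on the sites $x<y$, and put $s_y=P_ysP_y$. With $u=U/4$, a real rapidity $\Lambda$ and $w=\Lambda+iu$, define
\begin{equation}
R=(s-w)^{-1},\qquad V_y=1+2iu\,(s_y-w)^{-1}P_y,\qquad W=E^\dagger V_xEV_0^\dagger .
\end{equation}
The operator $V_y$ is the Cayley transform of $s_y$ to the left of $y$ and the identity elsewhere, so it is unitary. The differences $V_{y+1}-V_y$ and the commutator $[h,V_y]$ have finite rank, so $W-1$ is trace class. For every $U\neq0$ we find
\begin{gather}
G(x,t)=J_f(x,t)+(-1)^xe^{-iUt}\,\overline{J_{1-f}(x,t)},\label{eq:G}\\
J_f(x,t)=\frac{|u|}{\pi}\int_{-\infty}^{\infty}d\Lambda\;\det M\;
\big\langle\delta_x,\,ERV_0^\dagger M^{-1}(1-f)V_0R^\dagger\delta_0\big\rangle,
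\qquad M=1-f+fW.\label{eq:J}
\end{gather}
The product $(\det M)M^{-1}$ is the adjugate of $M$ and is always finite. The first term of Eq.~(\ref{eq:G}) comes from states in which the impurity is unbound. The second comes from states in which it is bound to one fermion. As a check, an empty band gives $G=\langle\delta_x,E\delta_0\rangle$, and a full band gives the same function times $e^{-iUt}$. Appendix A establishes Eq.~(\ref{eq:G}) through an operator identity on the infinite chain, with no Bethe equations or sums over form factors.

\textit{Singularities at finite $T$}. Let $0<T\le\infty$, $0<\nu<1$ and $U\neq0$. Define
\begin{equation}
D_0=\int_kf_k(1-f_k)|\sin k|=\frac{T}{2\pi}(f_0-f_\pi)>0,\qquad \kappa=\int_kf_k\sin^2k,
\end{equation}
and, for $p=0$ or $\pi$,
\begin{equation}
\begin{aligned}
\omega_1&=\varepsilon_p, & Z_1&=1-f_p, & D_1&=D_0+i\big[\nu^2\cos p-4\kappa/U\big],\\
\omega_2&=\varepsilon_p+U,\quad & Z_2&=f_{\pi-p},\quad & D_2&=D_0+i\big[(1-\nu)^2\cos p+(2-4\kappa)/U\big].
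\end{aligned}
\end{equation}
Then, as $t\to\infty$ at fixed $p$,
\begin{equation}
S(p,t)=\begin{cases}
\displaystyle\sum_{j=1,2}\frac{Z_j\,e^{-i\omega_jt}}{\sqrt{4\pi D_jt}}+O(t^{-6/5}), & p=0,\pi,\\[12pt]
O(t^{-6/5}), & \text{otherwise}.
\end{cases}\label{eq:tail}
\end{equation}
The remainder is integrable in time. Since $A=\pi^{-1}\mathrm{Re}\int_0^\infty dt\,Se^{i\omega t}$, the spectral function is bounded and continuous in $\omega$ for $p\neq0,\pi$. For $p=0,\pi$,
\begin{equation}
A(p,\omega)=\sum_{j=1,2}\frac{Z_j\cos\!\big[\frac\pi4\sgn(\omega-\omega_j)-\frac12\arg D_j\big]}
{2\pi\sqrt{|D_j|\,|\omega-\omega_j|}}+A_{\rm reg}(p,\omega),\label{eq:A}
\end{equation}
where $A_{\rm reg}$ is bounded and continuous. Because $|\arg D_j|<\pi/2$, each divergence is present on both sides of $\omega_j$. Equations (\ref{eq:tail}) and (\ref{eq:A}) are our main results.

To explain them, we introduce $z=-2u/\Lambda$. The operator $V_y\simeq e^{izP_y}$ then counts the fermions to the left of the impurity. At $T>0$ this count fluctuates, and the integrand of Eq.~(\ref{eq:J}) is bounded by a multiple of $e^{-ct\min(z^2,1)}$. The damping rate vanishes at $z=0$, so only $z\sim t^{-1/2}$ survives at long times. Appendix B shows that the unbound states contribute, uniformly in $p$,
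\begin{equation}
\int\frac{dz}{2\pi}\,e^{-Dz^2t-i\varepsilon_{p-\nu z}t}
\Big[(1+l_3z^3)(1-f_{p-\nu z})+z\,g(p-\nu z)\Big]+O(t^{-6/5}).\label{eq:master}
\end{equation}
Here $D=D_0-4i\kappa/U$, the number $l_3=O(t)$ is independent of $p$ and $z$, and $g$ is a fixed smooth periodic function. The terms with $l_3$ and $g$ do not affect the leading behavior.

Equation (\ref{eq:master}) has a simple interpretation. With equal hopping, the model has SU(2) spin symmetry, and a uniform spin flip costs no energy. The injected impurity can therefore turn into an extra majority fermion of momentum $p-\nu z$ and a long-lived spin wave of momentum $\nu z$. The fermion needs an empty state, which explains $Z_1$. The spin wave spreads with the complex diffusion constant $D/\nu^2$, whose real part has the form familiar from a tagged particle in a gas of hard points \cite{Jepsen}. The two remain together only if the fermion has zero velocity, which selects $p=0,\pi$. The second singularity arises in the same way from $\eta$-pairing symmetry \cite{Yang}.

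\textit{Radio-frequency spectrum}. Let the impurity initially have a smooth periodic momentum distribution $\mathsf n_p$ with $\int_p\mathsf n_p=1$, for example a thermal one. The Ramsey signal is $\bar S(t)=\int_p\mathsf n_pe^{i\varepsilon_pt}S(p,t)$, and the injection spectrum at detuning $\Omega$ is $I(\Omega)=\int_p\mathsf n_pA(p,\varepsilon_p+\Omega)$ \cite{RF}. When Eq.~(\ref{eq:master}) is averaged over $p$, the constant $D$ drops out, and we obtain
\begin{gather}
\bar S(t)=\frac{C_1+C_2e^{-iUt}}{t}+O(t^{-6/5}),\label{eq:ramsey}\\
C_1=\frac{\mathsf n_0(1-f_0)+\mathsf n_\pi(1-f_\pi)}{4\pi\nu},\qquad
C_2=\frac{\mathsf n_0f_\pi+\mathsf n_\pi f_0}{4\pi(1-\nu)}.
\end{gather}
It follows that
\begin{equation}
I(\Omega)=\frac{C_1}{\pi}\ln\frac1{|\Omega|}+\frac{C_2}{\pi}\ln\frac1{|\Omega-U|}+\text{a continuous function}.\label{eq:rf}
\end{equation}
The coefficients depend on neither the sign nor the strength of the interaction. The time needed to reach the tail does depend on $U$, and our remainders are not uniform as $U\to0$ or $T\to0$.

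\textit{Comparison with earlier spectra}. Reference \cite{HWL} takes $p=0$, $U=-4$, $\nu=0.2$ and $T=0.2$, and uses the frequency $\omega'=\omega+2-\nu U$. It identifies an attractive branch near $\omega'=-1.3$ and a repulsive branch near $\omega'=1.5$. Equation (\ref{eq:A}) shows that the exact spectrum diverges between them, at exactly $\omega'=0.8$. There is a second divergence at $\omega'=-3.2$, with the exponentially small factor $f_\pi$. Both factors $Z_j$ vanish at $T=0$, so these two singularities are created by temperature. With a broadening $\eta$, the height at $\omega_j$ is $Z_j\,\mathrm{Re}(D_j^{-1/2})/(2\pi\sqrt\eta)+O(1)$. No finite extrapolation to $\eta=0$ can therefore be correct at these frequencies.

At $p=\pi$, both $Z_j$ tend to one as $T\to0$, while $D_0\to0$. For $\mathrm{Im}\,D_j\neq0$ the peaks in Eq.~(\ref{eq:A}) then become one-sided, which is consistent with the anomalous singularities of Ref.~\cite{HWLzero}. At the other extreme, the divergences persist at $T=\infty$. For $\nu=1/2$ one then has $Z_j=1/2$ and $D_{1,2}=1/(2\pi)+i(\frac14\cos p\mp1/U)$.

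\textit{Conclusions}. We have summed the finite-temperature particle-hole hierarchy for equal-hopping Fermi polarons in one dimension and found all divergences of the resulting spectral function. Equations (\ref{eq:G}), (\ref{eq:A}) and (\ref{eq:rf}) provide exact tests for truncated theories and predictions for optical-lattice experiments. The derivation uses integrability and does not cover unequal hopping or higher dimensions. The interpretation of Eq.~(\ref{eq:master}) uses only symmetry and spin diffusion, however. It suggests a tail $S(\mathbf 0,t)\propto t^{-d/2}$ for equal masses in $d$ dimensions, including the unitary polaron. We leave this as a conjecture.

\section*{Appendix A: Derivation of the closed form}

Write $c^\dagger(a)=\sum_xa(x)c_x^\dagger$, with adjoint $c(a)$. Let $\Gamma(O)$ apply the one-particle operator $O$ to every fermion. We use
\begin{equation}
\begin{gathered}
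\Gamma(O)c^\dagger(a)=c^\dagger(Oa)\Gamma(O),\qquad c(a)\Gamma(O)=\Gamma(O)c(O^\dagger a),\\
\Gamma(O+|a\rangle\langle a'|)=\Gamma(O)+c^\dagger(a)\Gamma(O)c(a').
\end{gathered}\label{eq:rules}
\end{equation}

\textit{One-particle identities}. In real space, $(sa)(x)=[a(x+1)-a(x-1)]/2i$. Let $q=e^{-\gamma+i\alpha}$, with $\gamma>0$, solve $(q-q^{-1})/2i=\bar w$. Then $u=-\cos\alpha\sinh\gamma$. Put $\omega_b=-4\cos\alpha\cosh\gamma$. Define $\varphi_y(x)=q^{x-y}$ for $x\ge y$ and $\varphi_y(x)=\bar q^{\,y-x}$ for $x\le y$, and let $\phi_y=\varphi_y/\|\varphi_y\|$.

The vector $R^\dagger\delta_0$ equals $2iq/(1+q^2)$ times $q^x$ for $x\ge0$, and the same constant times $(-q)^{|x|}$ for $x<0$. On the half-line $x<0$, substitution gives
$(s_0-\bar w)(-q)^{|x|}=(s_0-w)\bar q^{|x|}=-\delta_{-1}/2i$. Therefore
\begin{equation}
(s_y-w)^{-1}\delta_{y-1}=-2iP_y\varphi_y,\qquad V_yR^\dagger\delta_y=\frac{2iq}{1+q^2}\,\varphi_y.\label{eq:one}
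\end{equation}
The Poisson integral gives $(|u|/\pi)\int d\Lambda\,RR^\dagger=1$. Hence
\begin{equation}
\varrho(\Lambda)=\frac{|u|}{\pi}\|R^\dagger\delta_0\|^2=\frac{4|u|}{\pi}\,\frac{|q|^2(1+|q|^2)}{(1-|q|^2)\,|1+q^2|^2}
\end{equation}
is a probability density.

By the Schur complement formula, $V_1-V_0$ has rank one, and its range is spanned by $\ell=P_1\varphi_0/\|P_1\varphi_0\|$. The unitary $V_1V_0^\dagger$ thus has the form
\begin{equation}
V_1V_0^\dagger=1+(\lambda-1)|\ell\rangle\langle\ell|,\qquad \lambda=-\bar q/q.\label{eq:step}
\end{equation}
To find $\lambda$, apply both sides to $\delta_0$. Equation (\ref{eq:one}) gives $(\lambda-1)(1-|q|^2)=4u\bar q$, which is the stated value.

Next, $[P_0hP_0,s_0]=i|\delta_{-1}\rangle\langle\delta_{-1}|$. The hopping across the bond $(-1,0)$ is off-diagonal with respect to $P_0$ and does not contribute to the following trace:
\[
\Tr(h-V_0hV_0^\dagger)=2u\|(s_0-w)^{-1}\delta_{-1}\|^2=-4\,\mathrm{Re}\,q=\omega_b-U .
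\]
Together with Eq.~(\ref{eq:step}), this yields
\begin{equation}
\det W=\lambda^xe^{i(\omega_b-U)t}.\label{eq:detW}
\end{equation}

\textit{Bethe states}. A state with one impurity is a sequence $\Psi(y)$ of states of the sea, and
$(\mathcal H\Psi)(y)=(\mathcal H_0+Un_y)\Psi(y)-\Psi(y+1)-\Psi(y-1)$.
Let $b_y=s-\Lambda-iu\sigma_y$, where $\sigma_y$ multiplies by $\sgn(x-y)$ and $\sgn0=0$. For an antisymmetric function $\Phi$ of $N+1$ coordinates, which need not decay, define
\begin{equation}
(\mathcal B\Phi)(y;x_1,\dots,x_N)=\prod_{l=1}^N\big[s^{(l)}-\Lambda-iu\sgn(x_l-y)\big]\Phi(y,x_1,\dots,x_N).
\end{equation}
Up to normalization, $(\mathcal B\Phi)(y)=\Gamma(b_y)c_y\Phi$. This is an operator form of Edwards's determinant wavefunction \cite{Edwards}.

We claim that $\mathcal H\mathcal B=\mathcal B\mathcal H_0$. By antisymmetry we may take the $x_l$ distinct. At $x_l=y$ the value of $\sgn(x_l-y)$ is immaterial, since it multiplies a function antisymmetric in $(y,x_l)$. One hop cannot reverse a nonzero sign. We may therefore freeze all nonzero signs at the given point and its neighbors, and the frozen factors commute with the kinetic energy. This proves the claim if no $x_l$ equals $y$. If $x_l=y$, let $\Phi'$ be $\Phi$ acted on by the other factors. The kinetic energy applied to $-iu\sgn(x_l-y)\Phi'$ gives the extra term $-4u\,s^{(l)}\Phi'$. The interaction gives $Us^{(l)}\Phi'$, and the two cancel.

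We apply this identity to two families of functions. For any vector $a$ with $a(y)=0$, one has $b_ya=V_y(s-w)a$. With Eq.~(\ref{eq:one}), this shows that $\Gamma(b_y)c_y\Gamma(R)$ is a $y$-independent multiple of
\begin{equation}
B_y=c(\phi_y)\Gamma(V_y).
\end{equation}
For the second family, take $e_1(x)=q^x$ and $e_2(x)=\bar q^{\,-x}$, whose energies add up to $\omega_b$. They satisfy $b_0e_1=-iu(1+\sigma_0)\varphi_0$ and $b_0e_2=iu(1-\sigma_0)\varphi_0$. Equation (\ref{eq:rules}) then gives
\[
\Gamma(b_0)c_0\,c^\dagger(e_1)c^\dagger(e_2)=2iu\,c^\dagger(\varphi_0)\,\Gamma\big(b_0+iu|\sigma_0\varphi_0\rangle\langle\delta_0|\big).
\]
By Eq.~(\ref{eq:one}), the last argument equals $V_0(s-w)+iu|\varphi_0\rangle\langle\delta_0|$. The rank-one part is annihilated by $c^\dagger(\varphi_0)$. Translating to $y$, we see that $\Gamma(b_y)c_yc^\dagger(e_1)c^\dagger(e_2)\Gamma(R)$ is a $y$-independent multiple of
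\begin{equation}
B'_y=(q/\bar q)^y\,c^\dagger(\phi_y)\Gamma(V_y).
\end{equation}
Since $\Gamma(R)$ commutes with $\mathcal H_0$, we have shown that
\begin{equation}
\mathcal HB=B\mathcal H_0,\qquad \mathcal HB'=B'(\mathcal H_0+\omega_b).\label{eq:inter}
\end{equation}

\textit{Initial condition}. Let $Q_{xy}=\int d\Lambda\,\varrho\,(B_xB_y^\dagger+B'_xB_y'^\dagger)$. We show that $Q_{xy}=\delta_{xy}$. Its vacuum expectation value is $(|u|/\pi)\int d\Lambda\langle\delta_x,RR^\dagger\delta_y\rangle=\delta_{xy}$. The case $x=y$ follows from the anticommutation relation.

For $(x,y)=(1,0)$, only two orthonormal modes enter: $\ell$ and $r=(1-P_1)\varphi_1/\|(1-P_1)\varphi_1\|$. Indeed, $\phi_0$ and $\phi_1$ equal $\ell+qr$ and $\bar q\ell+r$, each divided by $\sqrt{1+|q|^2}$. Write $c_\ell=c(\ell)$, $c_r=c(r)$ and $n_\ell=c_\ell^\dagger c_\ell$. By Eq.~(\ref{eq:step}),
\begin{align*}
(1+|q|^2)(B_1B_0^\dagger+B_1'B_0'^\dagger)
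&=(qc_\ell+c_r)\lambda^{n_\ell}(c_\ell^\dagger+qc_r^\dagger)
+\frac q{\bar q}(\bar qc_\ell^\dagger+c_r^\dagger)\lambda^{n_\ell}(c_\ell+\bar qc_r)\\
&=q-\bar q+\Big[\frac{\bar q}{q}(1+q^2)\,c_\ell^\dagger c_r+\mathrm{H.c.}\Big].
\end{align*}
The constant integrates to the vacuum value, which is zero. The coefficient of $c_m^\dagger c_{m'}$ in $Q_{10}$, for $m\le0<m'$, is
\[
\frac{4|u|}{\pi}\int d\Lambda\,\frac{\bar q^{\,m'-m+1}}{1+\bar q^2}.
\]
The integrand is analytic for $u\,\mathrm{Im}\Lambda\ge0$ and is $O(\Lambda^{-2})$, so the integral vanishes. Hence $Q_{10}=0$. By translation and conjugation, $Q_{xy}=0$ whenever $|x-y|=1$.

We continue by induction. Equation (\ref{eq:inter}) and its adjoint show that the kernel $\Delta_{xy}=Q_{xy}-\delta_{xy}$ commutes with $\mathcal H$. Suppose that it vanishes for $|x-y|\le n$, with $n\ge1$. At $x-y=n$ the commutation relation reduces to $\Delta_{x+1,y}=\Delta_{x,y-1}$. Thus $\Delta_{y+n+1,y}$ is independent of $y$. Now send $y\to\infty$ while acting on a fixed state. Then $V_{y+n+1}V_y^\dagger\to1$ strongly, and the annihilation operators of the translated vectors tend to zero. After normal ordering, only the vacuum value is left, and it is zero. This completes the induction.

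It follows that
\begin{equation}
d_xe^{-i\mathcal Ht}d_0^\dagger=\int d\Lambda\,\varrho\,\Big[B_xe^{-i\mathcal H_0t}B_0^\dagger+e^{-i\omega_bt}B'_xe^{-i\mathcal H_0t}B_0'^\dagger\Big].\label{eq:prop}
\end{equation}
Both sides solve the same Schr\"odinger equation with the same initial value. The solution is unique because, at fixed particle number, $\mathcal H$ is a bounded operator on bounded sequences $\Psi(y)$.

\textit{Thermal average}. Multiply Eq.~(\ref{eq:prop}) by $e^{i\mathcal H_0t}$ and set $a=E^\dagger\phi_x$. The bracket becomes
\[
c(a)\Gamma(W)c^\dagger(\phi_0)+(q/\bar q)^xe^{-i\omega_bt}\,c^\dagger(a)\Gamma(W)c(\phi_0).
\]
For trace-class $W-1$, the operator $\Gamma(W)$ is quasilocal and $\langle\Gamma(W)\rangle=\det(1-f+fW)$ \cite{ArakiWyss,Klich}. Applying this formula to rank-one changes of $W$, with Eq.~(\ref{eq:rules}), gives
\begin{align*}
\langle c(a)\Gamma(W)c^\dagger(\phi_0)\rangle&=\det M\,\langle a,WM^{-1}(1-f)\phi_0\rangle,\\
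\langle c^\dagger(a)\Gamma(W)c(\phi_0)\rangle&=\det M\,\langle\phi_0,M^{-1}fa\rangle .
\end{align*}
By Eq.~(\ref{eq:one}), the first line integrates to $J_f$. For the second, let $M'=f+(1-f)W$. Then $\det M=\det W\,\overline{\det M'}$ and $M^{-1}f=(WM'^{-1}f)^\dagger$. The second line is therefore $\det W$ times the complex conjugate of the first line with $f\to1-f$. Equation (\ref{eq:detW}) turns the total phase into $(-1)^xe^{-iUt}$, and Eq.~(\ref{eq:G}) follows.

\section*{Appendix B: Long-time behavior}

We use only that $f_k$ is smooth, even and strictly between $0$ and $1$, so the analysis applies equally to $1-f$. The constants $c,C>0$ may depend on $f$ and $U$. ``Negligible'' means smaller than every inverse power of $t$. Expanding in the impurity hopping gives $|G(x,t)|\le\sum_{n\ge|x|}(2t)^n/n!$. The sum over $|x|>8t$ is thus negligible, and we assume $|x|\le8t$.

With $z=-2u/\Lambda$ and $m_\pm=[1+z(s\mp iu)/2u]^{-1}$, Eq.~(\ref{eq:J}) reads
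\begin{equation}
J_f=\int_{-\infty}^\infty\frac{dz}{2\pi}\,\Pi\det M,\qquad
\Pi=\big\langle\delta_x,Em_+V_0^{-1}M^{-1}(1-f)V_0m_-\delta_0\big\rangle .
\end{equation}

\textit{Number fluctuations}. Put $P_x(t)=E^\dagger P_xE$ and $X=P_x(t)-P_0$. From the momentum kernel of $X$,
\[
\mathcal V\equiv\Tr fX(1-f)X=\int_k\int_{k'}f_k(1-f_{k'})\,
\frac{1-\cos[(k-k')x-(\varepsilon_k-\varepsilon_{k'})t]}{1-\cos(k-k')}.
\]
Write $k,k'=K\pm\xi/2$ with $|\xi|\le\pi$, and let $\xi'=2\sin(\xi/2)$. The phase is $\xi x-2t\xi'\sin K$ and the denominator is $\xi'^2/2$. After symmetrizing in $\xi$, the weight is $f_K(1-f_K)+O(\xi^2)$. Replacing $\xi x$ by $\xi'x$ costs at most $C\int d\xi\,\xi^{-2}\min(1,|x||\xi|^3)=O(|x|^{1/3})$. The remaining $\xi$ integral equals $|x-2t\sin K|+O(1)$. Symmetrizing in $K$, we obtain
\begin{align}
\mathcal V&=\int_Kf_K(1-f_K)\max(|x|,2t|\sin K|)+O(1+|x|^{1/3})\nonumber\\
&=2D_0t+O(1+|x|^{1/3}+x^2/t).\label{eq:var}
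\end{align}
The first line also gives $\|X\|_{\HS}^2\ge\mathcal V\ge D_0t$ for large $t$, where $\|\cdot\|_{\HS}$ is the Hilbert-Schmidt norm.

\textit{Damping at real $z$}. The operator $\tilde M=f^{-1/2}Mf^{1/2}=1-f+f^{1/2}Wf^{1/2}$ satisfies
\[
\tilde M^\dagger\tilde M=1-Y^\dagger Y,\qquad Y=(1-f)^{1/2}(W-1)f^{1/2},
\]
because $W$ is unitary. The norm of the adjugate of $\tilde M$ is the product of all its singular values except the smallest. It is therefore at most $\exp[(1-\|Y\|_{\HS}^2)/2]$.

Moreover, $\|Y\|_{\HS}\ge c\|V_xE-EV_0\|_{\HS}$. The operator $V_xE-EV_0$ has the two orthogonal blocks $(1-P_x)EP_0(1-V_0)$ and $(V_x-1)P_xE(1-P_0)$. On the range of $P_y$ we have $|V_y-1|\ge2|u|/(1+|w|)\ge c\min(|z|,1)$. Hence $\|Y\|_{\HS}\ge c\min(|z|,1)\|X\|_{\HS}$. Since $\|m_+\|\|m_-\|\le C/(1+z^2)$, we conclude that
\begin{equation}
|\Pi\det M|\le\frac{C}{1+z^2}\,e^{-ct\min(z^2,1)}.
\end{equation}
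The region $|z|>\zeta\equiv t^{-1/2}\ln t$ is therefore negligible.

\textit{Expansion of the determinant}. In a fixed small complex disk, $V_y$ is analytic in $z$:
\[
V_y=1+izP_y-z^2\Big(\frac{is_y}{2u}+\frac{P_y}{2}\Big)+O(z^3).
\]
We continue $V_0^\dagger$ as $V_0^{-1}$. In this disk $\|W-1\|\le1/2$, so $\Pi$ is analytic and bounded. The operators $V_{y+1}-V_y$ and $[h,V_y]$ have bounded trace norm. Consequently $\ln\det M$ is analytic, is $O(t)$, and changes by $O(1)$ when $x$ changes by one. Cauchy's estimates give
\begin{equation}
\ln\det M=l_1z+l_2z^2+l_3z^3+O(|x||z|^3+t|z|^4),
\end{equation}
where $l_3=O(t)$ is the cubic coefficient at $x=0$. Expanding the logarithm, we find
\[
l_1=i\Tr fX,\qquad
l_2=-\frac{i}{2u}\Tr f(E^\dagger s_xE-s_0)+\frac12\Tr f[X,P_0]-\frac{\mathcal V}2 .
\]
The middle term of $l_2$ is $O(1)$, since $[f,P_0]$ is trace class and $\|X\|\le1$.

The operator $f$ commutes with $E$ and with translations. For $O_y=P_y$ or $s_y$ this implies
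\[
\Tr f(E^\dagger O_xE-O_0)=x\Tr f(O_1-O_0)+t\Tr f\,i[h,O_0].
\]
For $P_y$ the right-hand side is $\nu x$, because $f$ is even. For $s_y$ it is $-2\kappa t$, because
$i[h,s_0]=-|\delta_{-1}\rangle\langle\delta_{-1}|+\frac12(|\delta_0\rangle\langle\delta_{-2}|+\mathrm{H.c.})$.
With Eq.~(\ref{eq:var}), we arrive at
\begin{equation}
l_1=i\nu x,\qquad l_2=-Dt+O(1+|x|^{1/3}+x^2/t).
\end{equation}
In addition, $\mathrm{Re}\,l_2\le-ct$ and $|l_2|\le Ct$ for all $|x|\le8t$.

On the rectangle $|\mathrm{Re}\,z|\le\zeta$, $0\le\sgn(x)\,\mathrm{Im}\,z\le t^{-1/2}$, these estimates give
$|\det M|\le C\exp[-\nu|x||\mathrm{Im}\,z|-ct(\mathrm{Re}\,z)^2]$.
Shifting the contour across this rectangle shows that $J_f=O(e^{-\nu|x|/\sqrt t})$, up to a negligible term. We may thus restrict to $|x|\le x_*\equiv t^{1/2}\ln^2t$. For such $x$ and real $|z|\le\zeta$,
\begin{equation}
\det M=e^{i\nu xz-Dz^2t}\big[1+l_3z^3+O(t^{-5/6}\ln^Ct)\big].\label{eq:det}
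\end{equation}

\textit{Expansion of the matrix element}. Write $\Pi=\Pi_0+z\Pi_1+z^2\Pi_2+O(z^3)$. Each $\Pi_j$ is a finite sum of terms $\langle\delta_x,EO\delta_0\rangle$. Here $O$ is a product of fixed smooth functions of momentum and at most $j$ projectors $P_0$ or $P_x(t)$.

Suppose first that every $P_x(t)$ stands to the left of every $P_0$. The term is then a matrix element of $E$ between two fixed rapidly decaying vectors, one of them translated by $x$. It has the form $\int_kg(k)e^{ikx-i\varepsilon_kt}$, with $g$ smooth and independent of $x$ and $t$. By van der Corput's lemma it is $O(t^{-1/2})$ for $|x|\le t$. This covers $\Pi_0$, for which $g=1-f$, and all of $\Pi_1$, which defines the function $g$ in Eq.~(\ref{eq:master}).

The only other terms occur in $\Pi_2$ and have the form $\langle\delta_x,Eg_1P_0g_2P_x(t)g_3\delta_0\rangle$. Let $\theta_\pm$ project on $\pm\sin k>0$. The component of $E\theta_+g_3\delta_0$ on site $n$ is an oscillatory integral with phase derivative $n-2t\sin k$. It is $O(t^{-1/2})$ for $|n|\le t$ and $O(1/|n|)$ for $n<0$. Its squared norm on $n<x$ is therefore $O(x_*/t+1/x_*)$. The mirror estimate holds for $\theta_-$. Hence
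\[
\|(P_x(t)-\theta_-)g_3\delta_0\|=O(t^{-1/4}\ln t),\qquad
\|(P_0-\theta_+)\bar g_1E^\dagger\delta_x\|=O(t^{-1/4}\ln t),
\]
where the second estimate is the first one with time reversed. Since $\theta_+\theta_-=0$, we get $\Pi_2=O(t^{-1/4}\ln t)$. Combining these bounds with Eq.~(\ref{eq:det}) gives
\begin{equation}
\Pi\det M=e^{i\nu xz-Dz^2t}\big[(1+l_3z^3)\Pi_0+z\Pi_1\big]+O(t^{-5/4}\ln^Ct).
\end{equation}

\textit{Sum over positions}. Integrating over $|z|\le\zeta$ and summing over $|x|\le x_*$ multiplies the error by $O(\ln^3t)$. The total error is $O(t^{-6/5})$, uniformly in $p$. In the explicit term we extend the integral to all real $z$, and then the sum to all $x$. Both changes are negligible, because $\mathrm{Re}\,D>0$ and the $z$ integral is a polynomial times $e^{-\nu^2x^2/4Dt}$. Fourier inversion now sets $k=p-\nu z$. This proves that $\hat J_f(p,t)\equiv\sum_{|x|\le8t}e^{-ipx}J_f(x,t)$ equals the expression (\ref{eq:master}). By Eq.~(\ref{eq:G}), up to a negligible term,
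\begin{equation}
S(p,t)=\hat J_f(p,t)+e^{-iUt}\,\overline{\hat J_{1-f}(\pi-p,t)}.\label{eq:split}
\end{equation}

\textit{Stationary phase}. We use Theorems 7.7.1 and 7.7.5 of Ref.~\cite{Hormander}. They concern the integral of $e^{tF}$, with $F$ smooth and $\mathrm{Re}\,F\le0$, against a smooth amplitude of compact support. Only points with $\mathrm{Re}\,F=0$ and $\nabla F=0$ give contributions that are not negligible. A nondegenerate point of this kind contributes the Gaussian integral times a series in $1/t$. The $j$th coefficient contains at most $2j$ derivatives of the amplitude. In our case a smooth cutoff in $z$ costs an exponentially small error.

In Eq.~(\ref{eq:master}), $F=-Dz^2-i\varepsilon_{p-\nu z}$. A contributing point requires $z=0$ and $\sin p=0$. There $F=-i\varepsilon_p-D_1z^2+O(z^4)$, which gives the $j=1$ term of Eq.~(\ref{eq:tail}). The terms $zg$ and $l_3z^3$ first appear at orders $j=1$ and $j=2$ of the series, so both are $O(t^{-3/2})$. The replacement $f\to1-f$ keeps $D_0$ and sends $\nu\to1-\nu$ and $\kappa\to\frac12-\kappa$. Equation (\ref{eq:split}) then gives the second term of Eq.~(\ref{eq:tail}).

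For the Ramsey signal we also integrate over $p$, with $F=-Dz^2+i(\varepsilon_p-\varepsilon_{p-\nu z})$. The contributing points are $(z,p)=(0,p_*)$ with $p_*=0,\pi$. Near them $F\simeq-D_1z^2+2i\nu z(p-p_*)\cos p_*$, and
\[
\int\frac{dp}{2\pi}\int\frac{dz}{2\pi}\,e^{tF}\simeq
\int\frac{dp}{2\pi}\,\frac{e^{-\nu^2(p-p_*)^2t/D_1}}{\sqrt{4\pi D_1t}}=\frac1{4\pi\nu t}.
\]
The corrections are $O(t^{-2})$. Inserting the amplitude $\mathsf n_{p_*}(1-f_{p_*})$ and using Eq.~(\ref{eq:split}) proves Eq.~(\ref{eq:ramsey}).

\begin{thebibliography}{99}
\bibitem{Reviews} P. Massignan, M. Zaccanti, and G. M. Bruun, Rep. Prog. Phys. \textbf{77}, 034401 (2014); R. Schmidt \textit{et al.}, Rep. Prog. Phys. \textbf{81}, 024401 (2018).
\bibitem{Experiments} A. Schirotzek \textit{et al.}, Phys. Rev. Lett. \textbf{102}, 230402 (2009); M. Cetina \textit{et al.}, Science \textbf{354}, 96 (2016); Z. Yan \textit{et al.}, Phys. Rev. Lett. \textbf{122}, 093401 (2019).
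\bibitem{Chevy} F. Chevy, Phys. Rev. A \textbf{74}, 063628 (2006); R. Combescot and S. Giraud, Phys. Rev. Lett. \textbf{101}, 050404 (2008); W. E. Liu, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. \textbf{122}, 205301 (2019).
\bibitem{HWL} H. Hu, J. Wang, and X.-J. Liu, Theory of the spectral function of Fermi polarons at finite temperature, arXiv:2402.11805.
\bibitem{HWLlong} H. Hu, J. Wang, and X.-J. Liu, AAPPS Bull. \textbf{35}, 21 (2025), arXiv:2403.09064.
\bibitem{Bethe} J. B. McGuire, J. Math. Phys. \textbf{6}, 432 (1965); E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. \textbf{20}, 1445 (1968).
\bibitem{Edwards} D. M. Edwards, Prog. Theor. Phys. Suppl. \textbf{101}, 453 (1990).
\bibitem{HWLzero} H. Hu, J. Wang, and X.-J. Liu, Exact spectral properties of Fermi polarons in one-dimensional lattices: Anomalous Fermi singularities and polaron quasiparticles, arXiv:2411.17895; X.-J. Liu and H. Hu, arXiv:2503.15026.
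\bibitem{GPZ} O. Gamayun, A. G. Pronko, and M. B. Zvonarev, Nucl. Phys. B \textbf{892}, 83 (2015); New J. Phys. \textbf{18}, 045005 (2016).
\bibitem{GPS} O. Gamayun, M. Panfil, and F. T. Sant'Ana, Phys. Rev. A \textbf{106}, 023305 (2022); arXiv:2308.06482.
\bibitem{IPA} A. G. Izergin, A. G. Pronko, and N. I. Abarenkova, Phys. Lett. A \textbf{245}, 537 (1998).
\bibitem{IFS} T. Ishiyama, K. Fujimoto, and T. Sasamoto, Integral formula for the propagator of the one-dimensional Hubbard model, arXiv:2602.21541.
\bibitem{GIK} F. G\"ohmann, A. R. Its, and V. E. Korepin, Phys. Lett. A \textbf{249}, 117 (1998).
\bibitem{GHPZ} O. Gamayun, A. Hutsalyuk, B. Pozsgay, and M. B. Zvonarev, Finite temperature spin diffusion in the Hubbard model in the strong coupling limit, arXiv:2301.13840. A small-phase expansion of a thermal determinant, similar in spirit to our expansion in $z$, is also used for hard rods by O. Gamayun, arXiv:2610.18750.
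\bibitem{Hot} Quantum coherence in a maximally hot Hubbard chain, arXiv:2509.20498.
\bibitem{Gotta} L. Gotta and T. Giamarchi, Finite-temperature effects on the single-particle Green's function of a mobile impurity in a Luttinger liquid, arXiv:2611.24730.
\bibitem{ArakiWyss} H. Araki and W. Wyss, Helv. Phys. Acta \textbf{37}, 136 (1964).
\bibitem{Jepsen} D. W. Jepsen, J. Math. Phys. \textbf{6}, 405 (1965).
\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. \textbf{63}, 2144 (1989).
\bibitem{RF} W. E. Liu, Z.-Y. Shi, M. M. Parish, and J. Levinsen, Phys. Rev. A \textbf{102}, 023304 (2020).
\bibitem{Klich} I. Klich, Full counting statistics: An elementary derivation of Levitov's formula, arXiv:cond-mat/0209642.
\bibitem{Hormander} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, Berlin, 1990).
\end{thebibliography}
\end{document}
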